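\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Coded Shotgun Sequencing with Paired Reads:\\ Capacity and Polynomial-Time Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short-read sequencers usually report their reads in pairs, taken from the two ends of a DNA fragment of unknown length. Ravi, Vahid and Shomorony found the capacity of coded shotgun sequencing for reads that are unpaired and error-free. We find it when each fragment yields $m$ linked reads, with any distribution of offsets of size $n^{o(1)}$, and each read passes through a symmetric memoryless channel. For short inserts, and for long inserts of widely varying size, we also achieve capacity with polynomial-time encoding and decoding. With long inserts, pairing changes the nature of the answer. The capacity of the noiseless binary channel has a phase transition in the coverage depth $c$, and its gap to $1$ is asymptotically $e^{-c}$, as if all read locations were known. For unpaired reads of length $\bar L\log n$ the gap is $e^{-c(1-1/\bar L)}$.
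\end{abstract}

\section{Introduction}

A shotgun sequencer observes a long DNA molecule only through short reads whose locations it does not report. Motahari, Bresler and Tse \cite{MBT} determined how long and how numerous the reads must be to reconstruct a random sequence. Ravi, Vahid and Shomorony \cite{RVS} posed the corresponding question for DNA storage, where the molecule is a codeword. For binary codewords of length $n$, reads of length $\bar L\log n$ and coverage depth $c$, they proved that the capacity is
\begin{equation}\label{eq:rvs}
\left(1-e^{-c(1-1/\bar L)}\right)^+ .
\end{equation}
A receiver that knew the read locations would obtain $1-e^{-c}$, the covered fraction in the Lander--Waterman model \cite{LW}. The factor $1-1/\bar L$ is the price of the missing locations, and this price is high when reads are short.

Three features of a real system are absent from \eqref{eq:rvs}. First, short-read platforms typically sequence both ends of a longer fragment. They report the two reads as a pair, but not the distance between them, called the insert size. Bresler, Bresler and Tse \cite{BBT} singled out such pairs as an important direction for the information theory of assembly. Second, reads contain errors, a case left open in \cite{RVS}. Third, the decoder behind \eqref{eq:rvs} takes exponential time. This paper treats the three together.

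Pairs change the geometry of the problem. Unpaired reads form small islands, which can be analyzed one at a time. A pair ties two distant islands together. When the insert size varies over a range much longer than a read, the islands and their ties look locally like a tree, and at high coverage they form components of unbounded size. An optimal decoder has to exploit these components. On the other hand, each fragment has about $n$ possible locations, so a polynomial-time search can try out only a bounded number of fragments together.

We give a capacity formula for any offset distribution and any symmetric noise. We then show that a bounded search suffices, provided that the codeword is decoded in a wave that travels along the molecule. Finally, we evaluate the formula for long inserts. As an example, take noiseless binary reads of length $0.6\log n$.
\begin{itemize}
\item Unpaired, they give capacity $0$.
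\item If the two reads of each pair are adjacent, they act as one read of length $1.2\log n$ and give $1-e^{-c/6}$.
\item With long inserts, the capacity is exactly $c/6$ for $c<\ln(3/2)$, and it is $1-(1+o(1))e^{-c}$ as $c\to\infty$.
\end{itemize}
At rates close to $1$, separating the two reads thus saves a factor of six in sequencing.

\textbf{Background and Related Work:}
For unpaired reads with erasures, achievable rates were given in \cite{NKP}, and a converse that is not tight in general was given in \cite{ANK}. Pairs have been studied information-theoretically in haplotype assembly \cite{KST}, where the read locations are known. Noisy unordered strings without overlaps were studied in \cite{SH,WM}. Liu and Raviv \cite{LRnoisy} recently settled the binary symmetric case of the shuffling and torn-paper channels. Our Lemma~\ref{lem:shuffle} is a version of their Proposition~1 for repeated observations through a symmetric channel.

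Our code draws on several earlier ideas. Interleaved pilots come from torn-paper coding \cite{SV}. Xu and Wang \cite{XW} and Liu and Raviv \cite{LRcodes} reached the noiseless torn-paper capacity by using decoded layers as further pilots. Coding across strands appears in \cite{WG}. The decoding wave is a form of spatial coupling \cite{KRU}, and our comparison of the wave with its own shift is in the spirit of \cite{YJNP}. Here the coupling is supplied by the inserts. The minimum over partitions in our formula is a Dilworth truncation \cite{Sch}, familiar from multivariate information measures \cite{Chan}. Its evaluation on tree-like graphs is related to load balancing \cite{AS}, which also governs recovery in graph matching \cite{Du}.

\section{Problem Setting}

The input is a circular string $X\in\cX^n$, where $\cX$ is an abelian group of order $q$. Fix an integer $m\ge1$ and reals $\bar L,c>0$, and let $L=\lceil\bar L\log n\rceil$. A \emph{fragment} consists of $m$ \emph{reads}, which are the intervals of length $L$ beginning at
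\[
T+\Delta_1,\ \dots,\ T+\Delta_m .
\]
The \emph{start} $T$ is uniform on $\mathbb Z_n$. The offset vector $\Delta\in\{0,\dots,D\}^m$ is independent of $T$ and has $\Delta_1=0$. Its distribution is known and may depend on $n$, and $D\le n^{o(1)}$. Paired-end sequencing is the case $m=2$.

The channel draws a Poisson number of independent fragments, with mean $cn/(mL)$, so that $c$ is the coverage depth. We write $\Gamma$ for this collection. Every symbol of every read passes independently through a channel $W$ with finite output alphabet. The \emph{output} of a fragment is its ordered $m$-tuple of noisy strings. The decoder receives the multiset $\cY$ of all outputs, and is told neither starts nor offsets. The capacity $C$ is the supremum of the rates, in bits per symbol, at which the average error probability can be made to vanish as $n\to\infty$.

We assume that $W$ is \emph{symmetric}: $\cX$ acts on the output alphabet and $W(a\cdot y\,|\,x+a)=W(y|x)$. This includes the noiseless, erasure and $q$-ary symmetric channels. Let $C_d$ be the capacity of $d$ independent observations of one symbol through $W$. It is attained by the uniform input. The sequence $C_d$ is nondecreasing and concave, with $C_0=0$. We assume $C_1>0$.

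Two kinds of offset distributions play a special role.
\begin{itemize}
\item \emph{Short inserts:} $D=O(L)$. This includes $m=1$.
\item \emph{Long inserts:} $m\ge2$, $D/L\to\infty$, and every value of $\Delta$ has probability at most $\kappa D^{-(m-1)}$, for a constant $\kappa$.
\end{itemize}

\noindent\textbf{Notation:}
Logarithms are in base $2$. We set $\lambda=\log n$ and $\Lambda=D+L$. Two fragments \emph{overlap} if they cover a common position, and connectivity refers to the resulting overlap graph. Constants in $O(\cdot)$ depend only on the channel, while those in $O_\ep(\cdot)$ may also depend on $\ep$ and on the design constants. Running times count real arithmetic operations, and a code may be described by a table of size $O(n)$.

\section{Main Results}

For a set $S$ of fragments, let $d_S(u)$ be the number of its reads that cover position $u$. If their locations were known, these fragments could carry
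\[
f(S)=\sum_u C_{d_S(u)}
\]
bits. Define
\begin{equation}\label{eq:psi}
\Psi(S)=\min_{\cP}\sum_{B\in\cP}\big(f(B)-\log n\big)^+,
\end{equation}
where $\cP$ ranges over the partitions of $S$. Each block of the partition pays $\log n$ bits, once, for its location. Splitting a block into non-overlapping parts does not increase the sum, so we may take the blocks to be connected.

\begin{theorem}\label{thm:cap}
For every $m$, every offset distribution and every symmetric $W$,
\[
C=\liminf_{n\to\infty}\frac1n\,\E\,\Psi(\Gamma).
\]
\end{theorem}

One fragment changes $\Psi$ by $O(L)$, and a decoder can drop fragments at random. Hence the capacity is the same if the number of fragments is fixed, as it is in \cite{RVS}. For $m=1$ and noiseless binary reads, the best partition joins consecutive reads that overlap in more than $\log n$ positions, and we recover \eqref{eq:rvs}.

\begin{theorem}\label{thm:eff}
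With short or long inserts, every rate below $C$ is achieved by codes whose encoder and decoder run in time polynomial in $n$.
\end{theorem}

To evaluate the capacity for long inserts, let
\[
\beta=C_1-\frac1{m\bar L},\qquad C_{\rm ord}=\sum_{d\ge0}\frac{e^{-c}c^d}{d!}\,C_d .
\]
The second quantity is the capacity with known read locations. Let $C_{\rm unp}$ be the capacity for unpaired reads with the same $c,\bar L,W$ if $\bar LC_1>1$, and let $C_{\rm unp}=c(C_1-1/\bar L)$ otherwise.

\begin{theorem}\label{thm:long}
Suppose that the inserts are long. If $\beta\le0$, then $C=0$. If $\beta>0$, then $C>0$ and the following hold.
\begin{itemize}
\item[(a)] The limit in Theorem~\ref{thm:cap} exists and depends only on $m,c,\bar L$ and $W$.
\item[(b)] $C\le C_{\rm unp}+\dfrac{(m-1)c}{m\bar L}$, with equality whenever $2(m-1)(e^c-1)<1$.
\item[(c)] $C\le C_{\rm ord}$, and $C_{\rm ord}-C=o(e^{-c})$ as $c\to\infty$.
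\item[(d)] If $m\to\infty$ with $m\bar L$ fixed, then $C\to\min\{C_{\rm ord},\,c\beta\}$.
\end{itemize}
\end{theorem}

Part (b) says that at low coverage each link between reads is worth exactly $\log n$ bits. For noiseless binary pairs with $\bar L>1$ it gives
\[
C=1-e^{-c(1-1/\bar L)}+\frac{c}{2\bar L}\qquad\text{for } c<\ln(3/2).
\]
The right side is analytic and unbounded in $c$, while $C\le1$. So $C$ is not analytic in $c$, and there is a phase transition. The proof of (b) also shows that partitions into blocks of bounded size never beat the right side. At high coverage they are therefore not optimal in \eqref{eq:psi}, which is the main obstacle to Theorem~\ref{thm:eff}.

Section~\ref{sec:ach} proves the achievability part of Theorem~\ref{thm:cap}, together with Theorem~\ref{thm:eff}. Section~\ref{sec:conv} proves the converse. Theorem~\ref{thm:long} is proved in Appendix~\ref{app:long}.

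\section{Achievability}\label{sec:ach}

Fix $\ep\in(0,1/2)$ and an integer $h\ge1/\ep$. Let $b$ be the smallest multiple of $h$ with $hb\ge\Lambda$, and let $N=b\lceil\log n\rceil$. Then $N=n^{o(1)}$ and $N/\Lambda\to\infty$. The decoder will examine up to $k$ fragments at a time. We take $k=N$ for Theorem~\ref{thm:cap}, and a constant $k$ for Theorem~\ref{thm:eff}.

\subsection{Using overlaps to place fragments}

Positions $u\in\mathbb Z$ divisible by $h$ are \emph{pilots}, known from the outset. Any other position is decoded at step
\[
\sigma(u)=\lfloor u/b\rfloor+(u\bmod h).
\]
Let $U_\tau=\{u:\sigma(u)=\tau\}$, and let $V_\tau=\{u:\sigma(u)\ge\tau\}$ be the set of positions still unknown when step $\tau$ begins. For a fragment $i$ with start $T$, write $x(i)=\lfloor T/b\rfloor$. The schedule has three properties.
\begin{itemize}
\item[(S1)] $\sigma(u+b)=\sigma(u)+1$.
\item[(S2)] A read has at most $L/h+h$ positions in any one $U_\tau$.
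\item[(S3)] The non-pilot positions of fragment $i$ satisfy $x(i)<\sigma(u)<x(i)+2h$.
\end{itemize}

For a set $V$ of positions and disjoint sets $S,G$ of fragments, let
\[
f_V(S)=\sum_{u\in V}C_{d_S(u)},\qquad f_V(S\,|\,G)=f_V(S\cup G)-f_V(G).
\]
The quantity $f_V(S|G)$ is nonnegative and grows with $V$ and $S$. By concavity of $C_d$, it decreases as $G$ grows. It is additive over non-overlapping sets $S$, and it depends only on the members of $G$ that overlap $S$. We also need \eqref{eq:psi} without positive parts:
\[
\hat f(S)=\min_{\cP}\sum_{B\in\cP}\big(f(B)-\lambda\big),\qquad\hat f(\emptyset)=0 .
\]
This function is subadditive on disjoint sets.

\begin{defn}
A nonempty set $S$, disjoint from $G$, is \emph{anchored} by $G$ at step $\tau$ if every nonempty $S'\subseteq S$ satisfies
\begin{equation}\label{eq:anchor}
\hat f(S')-\ep L|S'|>f_{V_\tau}\big(S'\,\big|\,G\cup(S\setminus S')\big).
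\end{equation}
\end{defn}

Informally, every part of $S$ agrees so strongly with what is already known that fragments from elsewhere cannot imitate it. Call a fragment $i$ \emph{useful} if $f(\{i\})>\lambda+\ep L$. All members of an anchored set are useful. By (S3), a useful fragment $i$ is anchored on its own at step $x(i)+2h$.

\begin{lemma}\label{lem:anchor}
(Anchored sets)
\begin{itemize}
\item[(a)] If $S$ is anchored by $G$ at step $\tau$, and $G'\supseteq G$ and $\tau'\ge\tau$, then $S\setminus G'$ is empty or is anchored by $G'$ at step $\tau'$.
\item[(b)] Each connected component of an anchored set is anchored. Whether $S$ is anchored depends only on the members of $G$ that overlap it.
\item[(c)] If $S$ is disjoint from $G$ and no subset of $S$ is anchored by $G$ at step $\tau$, then
\[
f_{V_\tau}(S\,|\,G)\ge\hat f(S)-\ep L|S| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the properties of $f_V$ listed above. For (c), let $\phi(A)=\hat f(A)-\ep L|A|-f_{V_\tau}(A|G)$, and suppose that $\phi(S)>0$. Let $A$ be an inclusion-minimal maximizer of $\phi$ among the subsets of $S$. It is nonempty because $\phi(\emptyset)=0$. For nonempty $S'\subseteq A$, subadditivity of $\hat f$ gives
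\[
0<\phi(A)-\phi(A\setminus S')\le\hat f(S')-\ep L|S'|-f_{V_\tau}\big(S'\,\big|\,G\cup(A\setminus S')\big).
\]
So $A$ is anchored, a contradiction.
\end{proof}

\subsection{The code and its decoder}

Cut the codeword into $J=\lfloor n/N\rfloor$ consecutive \emph{rows} of length $N$, each indexed by $0,\dots,N-1$. The $J$ positions with index $u$ form \emph{column} $u$. Pilot columns and leftover positions hold zeros. Every other column holds a codeword of its own column code. Finally, add a uniformly random string known to both sides. For each message, the transmitted $X$ is then uniform on $\cX^n$.

Consider one row. A fragment is \emph{native} if all its reads lie in the row, and $\cF$ denotes the set of native fragments. Starting from the empty set, repeatedly add a set of at most $k$ native fragments that is anchored at step $\tau$ by those already added. Let $G_\tau$ be the set obtained when no further addition is possible. By Lemma~\ref{lem:anchor}(a), $G_\tau$ does not depend on the order of additions, and it can be computed starting from $G_{\tau-1}$. It is a function of the fragment positions alone.

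The decoder tries to reproduce $G_\tau$. It keeps a set $G$ of accepted outputs with their assigned positions. A \emph{candidate} is a set $S$ of at most $k$ further outputs, each with proposed read positions inside the row. At step $\tau$, a candidate is accepted if its proposed positions are anchored by $G$ and it passes two tests.
\begin{itemize}
\item[(T1)] Each read $y$, proposed to begin at $t$, satisfies
\[
\sum_{t\le u<t+L,\ h|u}\log\frac{W(y_{u-t}|X_u)}{W_0(y_{u-t})}\ge\frac{C_1L}{2h},
\]
where $W_0$ is the output distribution of $W$ under a uniform input.
\item[(T2)] For every nonempty $S'\subseteq S$ and every partition $\cP$ of $S'$,
\[
P\big(y_{S'}\,\big|\,X\text{ in the row outside }V_\tau,\ y_{G\cup(S\setminus S')}\big)\ge2^{\ep L|S'|/2}\prod_{B\in\cP}n\,Q(y_B).
\]
\end{itemize}
Here $P$ is computed as if $X$ were uniform and all positions were correct. The number $Q(y_B)$ is the largest probability of the outputs $y_B$, under a uniform input, over all ways to position their reads in an interval of length $N^2$. When no candidate is accepted in any row, the decoder decodes the columns in $U_\tau$ from the accepted reads and moves to step $\tau+1$.

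\begin{lemma}\label{lem:good}
(Good rows) With probability $1-o(1)$, a given row is \emph{good} in the following sense. At every step, if the known symbols are correct and $G$ consists of correctly placed native fragments, then the accepted candidates are exactly the anchored sets of at most $k$ correctly placed native fragments.
\end{lemma}

The proof is in Appendix~\ref{app:good}. By Markov's inequality, all but $o(J)$ rows are good with high probability. As long as no column has been decoded wrongly, the decoder holds exactly $G_\tau$ in each good row.

We can now choose the column codes. Let $u\in U_\tau$, and suppose first that the reads of $G_\tau$ are available in every row. Different rows have independent native fragments. After the random string is removed, column $u$ therefore sees a memoryless channel that observes each symbol a random number of times. Its mutual information under the uniform input is $R_u=\E\,C_{d_{G_\tau}(u)}$.

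We use concatenation \cite{Forney}. For some $\gamma=\gamma(\ep)>0$, there are binary outer codes of rate at least $1-\ep$ that correct a fraction $3\gamma$ of errors in polynomial time \cite{SS}. The information density of the column channel has variance bounded in terms of $q$ alone. Shannon's random coding bound thus gives an inner code of rate at least $R_u-\ep$ and maximal error probability at most $\gamma$, with a constant length that does not depend on $u$ or $n$. Except with probability $e^{-\Omega(J)}$, at most a fraction $2\gamma$ of the inner blocks are in error. The rows that are not good spoil only $o(J)$ more blocks.

By a union bound over the $N$ columns and induction on $\tau$, the error probability vanishes. Some fixed value of the added string does at least as well as the average. The rate is at least
\begin{equation}\label{eq:rate}
\frac{\cR}{N}-O(\ep),\qquad\text{where}\quad\cR=\E\sum_{\tau\ge0}f_{U_\tau}(G_\tau).
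\end{equation}
The decoder may give up if it receives more than $n$ outputs. Each search then involves $O\big((nN^m)^k\big)$ candidates, so the running time is polynomial when $k$ is constant.

\subsection{The rate of an unrestricted search}

The next lemma turns the progress of the decoder into a partition.

\begin{lemma}\label{lem:account}
(Accounting) Let $H_0\subseteq H_1\subseteq\cdots$ be sets whose union is the set of useful native fragments. Suppose that, after $\zeta$ fragments in total are discarded, each $H_{\tau+1}\setminus H_\tau$ splits into mutually non-overlapping sets $S$ satisfying
\begin{equation}\label{eq:piece}
f_{V_\tau}(S\,|\,H_\tau)\ge\hat f(S)-\ep L|S| .
\end{equation}
Then, for large $n$,
\[
\Psi(\cF)\le\sum_{\tau\ge0}f_{U_\tau}(H_\tau)+O\big(\ep N+\ep L|\cF|+L\zeta\big).
\]
\end{lemma}

\begin{proof}
Summing $f_{V_\tau}(H_\tau)-f_{V_{\tau+1}}(H_{\tau+1})$ over $\tau\ge0$ gives
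\[
\sum_{\tau\ge0}f_{U_\tau}(H_\tau)=f_{V_0}(H_0)+\sum_{\tau\ge0}f_{V_{\tau+1}}(H_{\tau+1}\setminus H_\tau\,|\,H_\tau).
\]
The set $V_0$ contains all positions of the row except its $N/h$ pilots, so $f_{V_0}(H_0)\ge f(H_0)-O(\ep N)$. By (S2), replacing $V_\tau$ with $V_{\tau+1}$ in \eqref{eq:piece} loses $O(\ep L|S|)$. The right side is therefore at least
\[
f(H_0)+\sum_S\hat f(S)-O(\ep N+\ep L|\cF|).
\]
Partition $\cF$ into $H_0$, the blocks that attain $\hat f(S)$ for each $S$, and singletons. The blocks inside each $S$ consist of useful fragments, so they have $f(B)>\lambda$. In \eqref{eq:psi}, a discarded singleton contributes $O(L)$, and a singleton that is not useful contributes at most $\ep L$.
\end{proof}

Take $k=N$ and $H_\tau=G_\tau$. If $|\cF|\le N$, then no subset of $S=G_{\tau+1}\setminus G_\tau$ is anchored by $G_\tau$ at step $\tau$, and Lemma~\ref{lem:anchor}(c) gives \eqref{eq:piece}. If $|\cF|>N$, discard everything. Then $\E\zeta\le\E|\cF|^2/N=o(N/L)$. Since $\E|\cF|=O(N/L)$, we obtain
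\begin{equation}\label{eq:goal}
\E\Psi(\cF)\le\cR+O(\ep N).
\end{equation}
A vanishing fraction of all fragments are native to no row. Treating these as singletons gives $\E\Psi(\Gamma)\le J\,\E\Psi(\cF)+o(n)$. With \eqref{eq:rate} and $\ep\to0$, this proves achievability in Theorem~\ref{thm:cap}.

\subsection{The rate of a bounded search}

To prove Theorem~\ref{thm:eff}, we establish \eqref{eq:goal} for a constant $k$. Lemma~\ref{lem:anchor}(c) now applies only to sets of size at most $k$, so the set gained in one step has to be cut into small pieces. The reason this is possible is that the wave moves at constant speed. Each step then gains only a small fraction of the nearby fragments, and a small subset of a sparse random graph is nearly a forest.

Extend the Poisson process of fragments to all of $\mathbb Z$, so that $\cF$ consists of those contained in $[0,N)$. For $\tau\in\mathbb Z$, let $G^0_\tau=\emptyset$. Obtain $G^{r+1}_\tau$ by adding to $G^r_\tau$ all sets of size at most $k$ that it anchors at step $\tau$. By Lemma~\ref{lem:anchor}(a,b) and induction on $r$, the following hold.
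\begin{itemize}
\item $G^r_\tau$ increases with $r$ and with $\tau$.
\item Whether $i\in G^r_\tau$ is determined by the fragments within distance $rk$ of $i$ in the overlap graph.
\item A member of $G_\tau^r$ that starts in the row, at least $(rk+1)\Lambda$ from both ends, belongs to $G_\tau$.
\end{itemize}
For $r\ge1$, the \emph{lead} of a useful fragment is
\[
\ell^r(i)=x(i)-\inf\{\tau:i\in G^r_\tau\}\in[-2h,\infty].
\]
It is nondecreasing in $r$. By (S1), the process of fragments and their leads is invariant in distribution under a shift by $b$. For a set of fragments with this invariance, its \emph{density} is the expected number of members with $x(i)=0$, divided by $cb/(mL)$.

Let $p=\lceil\ep^{-2}\rceil$. We choose two parameters by the pigeonhole principle.

\emph{The number of rounds.} Call a useful fragment $i$ \emph{unsettled} if $\min\{\ell^r(i),ph+1\}$ changes when $r$ is replaced by $r+1$. This happens for at most $(p+3)h$ values of $r$. So we can fix $r\le\lceil(p+3)h/\ep\rceil$ for which the unsettled fragments have density at most $\ep$.

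\emph{The width of the wave.} We can next fix $w\in\{0,h,\dots,(p-1)h\}$ for which the \emph{borderline} fragments, those with $w<\ell^r(i)\le w+h$, have density at most $\ep^2$. The degree of a fragment in the overlap graph is dominated by a Poisson variable of mean $2mc$. By the Cauchy--Schwarz inequality and shift invariance, the fragments that overlap a borderline fragment have density $O(\ep)$.

Let $\cE=\{i:\ell^r(i)>w\}$ be the set of \emph{early} fragments, and let
\[
A_\tau=G^r_{\tau+1}\setminus(G^r_\tau\cup\cE).
\]
A member of $A_\tau$ has $x(i)=\tau+1+\ell^r(i)$ with $-2h\le\ell^r(i)\le w$. It therefore starts in a fixed window $\mathcal I_\tau$ of length at most $(p+4)\Lambda$, for large $n$. Summing over the possible leads and using shift invariance gives the key estimate
\begin{equation}\label{eq:mean}
\E|A_\tau|\le\frac{cb}{mL}.
\end{equation}

\begin{lemma}\label{lem:cut}
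(Cutting) Suppose that the inserts are short or long. For every $\ep$ there are constants $k$ and $h\ge1/\ep$ with the following property for large $n$. One can discard native fragments, $O(\ep N/L)$ in expectation, so that the connected components of what remains of each $A_\tau\cap\cF$ have at most $k$ members.
\end{lemma}

The proof is in Appendix~\ref{app:cut}. We also discard the native fragments that are unsettled or overlap a borderline fragment. In total, $\E\zeta=O(\ep N/L)$.

Put $H_\tau=(G^r_\tau\cup\cE)\cap\cF$, so that $H_{\tau+1}\setminus H_\tau=A_\tau\cap\cF$. Let $S$ be a component of what remains of this set. We check \eqref{eq:piece}.

First, no subset of $S$ is anchored by $G^r_\tau$ at step $\tau$. Otherwise its members would lie in $G^{r+1}_\tau$ and would be unsettled. Second, no $i\in S$ overlaps a fragment $j\in\cE\setminus G^r_\tau$. Otherwise $x(j)\le x(i)+h$, so that
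\[
w<\ell^r(j)\le x(j)-\tau-1\le\ell^r(i)+h\le w+h,
\]
and $j$ would be borderline. With Lemma~\ref{lem:anchor}(c), these two facts give
\[
f_{V_\tau}(S\,|\,H_\tau)\ge f_{V_\tau}(S\,|\,G^r_\tau\cup\cE)=f_{V_\tau}(S\,|\,G^r_\tau)\ge\hat f(S)-\ep L|S| .
\]

Lemma~\ref{lem:account} therefore applies, and it remains to compare $H_\tau$ with $G_\tau$. If an early fragment $i$ covers a position of $U_\tau$, then $x(i)<\tau$ by (S3), and so $i\in G^r_\tau$. Hence $d_{H_\tau}(u)\le d_{G_\tau}(u)$ for every $u\in U_\tau$ in the row that is at least $(rk+2)\Lambda$ from its ends. The other positions contribute $O_\ep(\Lambda)=o(N)$. This proves \eqref{eq:goal} with a constant $k$. Together with the converse below, it proves Theorem~\ref{thm:eff}.

\section{Converse}\label{sec:conv}

Following \cite{RVS}, we let a genie merge some of the reads. Our genie merges the blocks of an optimal partition in \eqref{eq:psi}. Since merged blocks are noisy, we need a bound for unordered noisy strings, which is proved in Appendix~\ref{app:shuffle}.

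\begin{lemma}\label{lem:shuffle}
(Cost of shuffling) Let $P$ be a product of $O_\ep(L)$ channels, each consisting of repeated observations of one symbol through $W$, and let $g$ be its capacity. Pass $M\ge L$ inputs $X_1,\dots,X_M$, with any joint distribution, independently through $P$. The multiset $\mathcal Z$ of outputs satisfies
\[
I(X_1,\dots,X_M;\mathcal Z)\le M(g-\log M)^++O_\ep(ML^{2/3}).
\]
\end{lemma}

The input $X$ is independent of $\Gamma$, so $I(X;\cY)\le I(X;\cY\,|\,\Gamma)$. Fix $\ep\in(0,1/2)$, a value of $\Gamma$, and an optimal partition into connected blocks. Call a block \emph{large} if it has more than $1/\ep$ fragments. The \emph{shape} of any other block is the list of its read positions up to translation. There are $\Lambda^{O_\ep(1)}=n^{o(1)}$ shapes.

The genie reveals the outputs of each large block. For each shape, it reveals the multiset of the output lists of the blocks with that shape. These objects determine $\cY$, and they are independent given $X$ and $\Gamma$. It therefore suffices to add up their mutual informations with $X$.
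\begin{itemize}
\item A large block $B$ carries at most $f(B)\le(f(B)-\lambda)^++\lambda$ bits, and there are at most $\ep|\Gamma|$ large blocks.
\item The shapes that occur fewer than $n^{1-\ep}$ times account for $n^{1-\ep+o(1)}$ blocks, and so for $o(n)$ bits.
\item For a shape that occurs $M\ge n^{1-\ep}$ times, Lemma~\ref{lem:shuffle} gives at most $(f(B)-\lambda)^++\ep\lambda+o(L)$ bits per block.
\end{itemize}
Averaging over $\Gamma$, we obtain
\[
I(X;\cY)\le\E\Psi(\Gamma)+\big(2\ep\lambda+o(L)\big)\E|\Gamma|+o(n)=\E\Psi(\Gamma)+O(\ep n).
\]
Fano's inequality and $\ep\to0$ complete the proof of Theorem~\ref{thm:cap}.

\section{Conclusion}

We determined the capacity of shotgun sequencing with linked, noisy reads, and achieved it in polynomial time for short and for long inserts. Long inserts remove the cost of the unknown read locations at high coverage, to leading order. They also provide the spatial coupling that lets a bounded search decode optimally.

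Several questions remain. We have no closed form for long inserts at intermediate coverage, and we have not located the phase transition. The degree of our running time grows as the rate approaches capacity, and the code uses a randomly chosen table. Theorem~\ref{thm:eff} does not cover offsets spread over several widely separated scales. Finally, insertions, deletions and asymmetric noise would require an optimization over the input distribution, which we have not addressed.

\begin{thebibliography}{99}
\footnotesize
\bibitem{MBT} A. S. Motahari, G. Bresler and D. N. C. Tse, ``Information theory of DNA shotgun sequencing,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 10, 2013.
\bibitem{RVS} A. N. Ravi, A. Vahid and I. Shomorony, ``Coded shotgun sequencing,'' arXiv:2110.02868, 2021.
\bibitem{LW} E. S. Lander and M. S. Waterman, ``Genomic mapping by fingerprinting random clones: A mathematical analysis,'' \emph{Genomics}, vol. 2, 1988.
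\bibitem{BBT} G. Bresler, M. Bresler and D. Tse, ``Optimal assembly for high throughput shotgun sequencing,'' arXiv:1301.0068, 2013.
\bibitem{NKP} H. Narayanan, P. Krishnan and N. Parekh, ``On achievable rates for the shotgun sequencing channel with erasures,'' arXiv:2401.16342, 2024.
\bibitem{ANK} M. I. Ali, H. Narayanan and P. Krishnan, ``A converse for the capacity of the shotgun sequencing channel with erasures,'' arXiv:2509.21216, 2025.
\bibitem{KST} G. M. Kamath, E. \c{S}a\c{s}o\u{g}lu and D. Tse, ``Optimal haplotype assembly from high-throughput mate-pair reads,'' arXiv:1502.01975, 2015.
\bibitem{SH} I. Shomorony and R. Heckel, ``DNA-based storage: Models and fundamental limits,'' arXiv:2001.06311, 2020.
\bibitem{WM} N. Weinberger and N. Merhav, ``The DNA storage channel: Capacity and error probability bounds,'' arXiv:2109.12549, 2021.
\bibitem{LRnoisy} J. Liu and N. Raviv, ``The capacity of the noisy torn paper channel and the noisy shuffling channel,'' arXiv:2610.19300, 2026.
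\bibitem{SV} I. Shomorony and A. Vahid, ``Torn-paper coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 12, 2021.
\bibitem{XW} R. Xu and L. Wang, ``Achieving torn-paper channel capacity with successive revelation,'' arXiv:2608.24506, 2026.
\bibitem{LRcodes} J. Liu and N. Raviv, ``Capacity achieving torn paper codes,'' arXiv:2609.00522, 2026.
\bibitem{WG} H.-P. Wang and V. Guruswami, ``Geno-weaving: Low-complexity capacity-achieving DNA storage,'' preprint, 2024.
\bibitem{KRU} S. Kudekar, T. Richardson and R. Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 2, 2011.
\bibitem{YJNP} A. Yedla, Y.-Y. Jian, P. S. Nguyen and H. D. Pfister, ``A simple proof of Maxwell saturation for coupled scalar recursions,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014.
\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003, ch. 48.
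\bibitem{Chan} C. Chan, A. Al-Bashabsheh, J. B. Ebrahimi, T. Kaced and T. Liu, ``Multivariate mutual information inspired by secret-key agreement,'' \emph{Proc. IEEE}, vol. 103, no. 10, 2015.
\bibitem{AS} V. Anantharam and J. Salez, ``The densest subgraph problem in sparse random graphs,'' arXiv:1312.4494, 2013.
\bibitem{Du} H. Du, ``Optimal recovery of correlated Erd\H{o}s--R\'enyi graphs,'' arXiv:2502.12077, 2025.
\bibitem{Forney} G. D. Forney, \emph{Concatenated Codes}. MIT Press, 1966.
\bibitem{SS} M. Sipser and D. A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 6, 1996.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Lov} L. Lov\'asz, ``Submodular functions and convexity,'' in \emph{Mathematical Programming: The State of the Art}. Springer, 1983.
\bibitem{Bub} S. Bubeck, ``Convex optimization: Algorithms and complexity,'' \emph{Found. Trends Mach. Learn.}, vol. 8, 2015.
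\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:good}}\label{app:good}

Let $t_n=\log n/\sqrt{\log\log n}$. The number of fragments that meet a given interval of length $L$ is Poisson with mean at most $2c$. It exceeds $t_n$ with probability $n^{-\omega(1)}$. Hence, with probability $1-o(1)$, the following three statements hold: $|\Gamma|\le n$; at most $N$ fragments meet the row; and every interval of length $L$ meets at most $t_n$ fragments. Fix such a $\Gamma$. Below, $n^{o(s)}$ means $n^{s\cdot o(1)}$, uniformly in $1\le s\le N$. Call a fragment \emph{foreign} if none of its reads meets the row.

\emph{Misplaced fragments that are not foreign fail (T1).}
Suppose that a read of such a fragment begins at $t'$ and is proposed at $t\ne t'$. The likelihood ratio in (T1) is a product over pilots $u$. Its factor for $u$ involves $X_u$ and a noisy copy of $X_{u+t'-t}$. If $t'>t$, then for the smallest $u$ the symbol $X_u$ is independent of everything else in the product, and averaging over it replaces that factor by $1$. Continue in increasing order of $u$. If $t'<t$, use decreasing order. The ratio thus has mean $1$, and the test is passed with probability at most $2^{-C_1L/(2h)}$. A union bound over at most $mN^2$ choices shows that, with high probability, no such misplacement passes.

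\emph{Correct anchored sets pass both tests.}
For a correctly placed read, the sum in (T1) has $L/h+O(1)$ independent terms of mean $C_1$. By a Chernoff bound and a union bound, all such reads pass with high probability.

For (T2), let $B$, $S'$ and $H$ be sets of native fragments, with $S'$ and $H$ disjoint. Let $P_B$ be the distribution of the outputs $Y_B$, and put
\[
\imath_B=\log\frac{P(Y_B|X)}{P_B(Y_B)},\qquad
\jmath_{S',H}=\log\frac{P(Y_{S'}|X)}{P(Y_{S'}\,|\,X\text{ in the row outside }V_\tau,\ Y_H)} .
\]
These are sums of at most $mL|B|$ and $mL|S'|$ independent terms, one for each position. Their means are $f(B)$ and $f_{V_\tau}(S'|H)$. Each term is a difference of two logarithms of conditional probabilities of $X_u$. For any observation $O$, we have $\Pr\big(-\log P(X_u|O)>z\big)\le q2^{-z}$. Bernstein's inequality therefore applies with uniform constants. Also $\sum_yQ(y)\le N^{2m|B|}$, the sum being over all values of $Y_B$, so Markov's inequality applies to $Q(Y_B)/P_B(Y_B)$.

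Consequently there is $a=a(\ep)>0$ such that, for sets $B$ and $S'$ of size $s$, each of the inequalities
\begin{equation}\label{eq:typ}
\imath_B\ge f(B)-\frac{\ep Ls}6,\qquad
\jmath_{S',H}\le f_{V_\tau}(S'|H)+\frac{\ep Ls}6,\qquad
Q(Y_B)\le2^{\ep Ls/6}P_B(Y_B)
\end{equation}
fails with probability at most $2^{-aLs}$. There are at most $N^s$ sets of size $s$ and at most $N$ steps. Only the members of $H$ that overlap $S'$ matter, and they can be chosen in at most $2^{mt_ns}$ ways. Since $\sum_{s\ge1}n^{o(s)}2^{-aLs}\to0$, all instances of \eqref{eq:typ} hold with high probability.

Now let $S$ be anchored and take $H=G\cup(S\setminus S')$. Since $P(Y_{S'}|X)=\prod_{B\in\cP}P(Y_B|X)$, inequalities \eqref{eq:typ} and \eqref{eq:anchor} give
\[
\log\frac{P(Y_{S'}\,|\,\cdots)}{\prod_{B\in\cP}nQ(Y_B)}\ge\sum_{B\in\cP}\big(f(B)-\lambda\big)-f_{V_\tau}(S'|H)-\frac{\ep L|S'|}2>\frac{\ep L|S'|}2 .
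\]
This is (T2).

\emph{Candidates with foreign members fail.}
Let $S'$ be the foreign part of a candidate that passes (T1), and let $s=|S'|\ge1$. By the first step, $H=G\cup(S\setminus S')$ consists of correctly placed native fragments. Let $\cP$ be the partition of $S'$ into its true connected components, and let $j=|\cP|$.

The outputs $Y_B$, $B\in\cP$, are independent of one another, of the row, and of the native outputs. A component spans at most $s\Lambda\le N^2$ positions, so its distribution satisfies $P_B\le Q$. Fix $S'$, its proposed positions, $H$ and $\tau$, and condition on the row and the native outputs. The left side of (T2) is then a fixed probability distribution in $y_{S'}$. Summing (T2) over the values $y_{S'}$ that satisfy it shows that it holds for $\cP$ with probability at most $n^{-j}2^{-\ep Ls/2}$.

List $S'$ so that each member either begins a new component or overlaps an earlier member. This shows that there are at most $n^j(2smt_n)^s=n^{j+o(s)}$ choices of $S'$. The proposed positions, the relevant part of $H$, and $\tau$ contribute another factor $n^{o(s)}$. Summing over $j\le s$ and over $s$ gives probability $o(1)$. \hfill$\square$

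\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

\emph{Short inserts.}
Divide $\mathbb Z$ into cells of length $\lceil\Lambda/\ep\rceil$. Discard the fragments that are not contained in one cell, and those that start in a cell where more than $k$ fragments start. The number of starts in a cell is Poisson with mean $O_\ep(1)$. For a large constant $k$, the discarded fraction is therefore $O(\ep)$. Any $h\ge1/\ep$ works.

\emph{Long inserts.}
Use cells of length $\lceil L/\ep\rceil$. Call a fragment \emph{plain} if each of its reads lies within one cell, and each of these cells meets at most $d_0$ reads. For a large constant $d_0\ge m$, all but a fraction $O(\ep)$ of the fragments are plain. Discard the others. Regard the reads of plain fragments as the edges of a bipartite multigraph between fragments and cells. Its degrees are at most $d_0$, and overlapping fragments share a cell.

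Let $\nu=\Lambda/L$, which tends to infinity, and fix $\tau$. The fragments that start in $\mathcal I_\tau$ lie in a range of at most $a\nu$ cells. The constants $a,a_1,a_2,\delta$ in this proof depend on $\ep$ but not on $h$.

\emph{Step 1: small sets are sparse.}
We claim that for some $\delta>0$, with probability $1-o(1)$, any $s\le\delta\nu$ plain fragments starting in $\mathcal I_\tau$ touch at least $v=(m-1-\ep)s$ cells. There are at most $(ea\nu/v)^v$ sets of $\lfloor v\rfloor$ cells. The number of fragments with all their reads in a given such set is Poisson, with mean at most
\[
\big(v\lceil L/\ep\rceil\big)^m\cdot\frac c{mL}\cdot\kappa D^{-(m-1)}\le a_1s\,(s/\nu)^{m-1}.
\]
A Poisson variable of mean $\mu$ is at least $s$ with probability at most $(e\mu/s)^s$. So the claim fails for a given $s$ with probability at most $\big(a_2(s/\nu)^\ep\big)^s$. Choose $\delta\le a/m$ with $a_2\delta^\ep\le1/2$. The sum over $s\le\delta\nu$ then tends to zero.

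\emph{Step 2: the set $A_\tau$ is small.}
Choose $h\ge\max\{1/\ep,\,2c/\delta\}$. By \eqref{eq:mean}, $\E|A_\tau|\le\delta\nu/2$ for large $n$. The Poincar\'e inequality for Poisson processes \cite{LP} bounds the variance of a functional by the integral, against the intensity, of its expected squared change when one point is added.

Adding a fragment affects membership in $A_\tau$ only within graph distance $rk$ of that fragment. It has no effect unless the fragment starts within $(rk+1)\Lambda$ of $\mathcal I_\tau$, a region of total intensity $O_\ep(\nu)$. The size of a ball of radius $rk$ is dominated by that of $rk$ generations of a branching process with Poisson$(2mc)$ offspring, so its second moment is $O_\ep(1)$. Hence $\mathrm{Var}\,|A_\tau|=O_\ep(\nu)$, and $|A_\tau|\le\delta\nu$ with probability $1-o(1)$.

\emph{Step 3: cutting.}
Suppose that the events of Steps 1 and 2 both hold. Consider a component of the multigraph formed by the plain members of $A_\tau$, and let it contain $s$ fragments. If $s\le1/\ep$, leave it intact. Otherwise, it has $ms$ edges and at least $(m-\ep)s$ vertices, so a spanning tree omits at most $\ep s+1\le2\ep s$ edges. Discard the fragments incident to these edges, and root each remaining tree at a cell.

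The fragments lie at odd depths $2j+1$. Group them by the value of $j$ modulo $t=\lceil1/\ep\rceil$, and discard the smallest group, which has at most $\ep s$ members. The remaining trees have height at most $2t$, and so they have at most $k=d_0^{2t+1}$ vertices. This $k$ exceeds $1/\ep$ and depends on neither $h$ nor $r$.

If either event fails, discard all of $A_\tau$. By the Cauchy--Schwarz inequality, this costs $o(\nu)=o(b/L)$ in expectation. Only $(1+o(1))N/b$ of the windows $\mathcal I_\tau$ meet the row. By \eqref{eq:mean}, the expected total discarded is $O(\ep N/L)$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:shuffle}}\label{app:shuffle}

Let $P_0$ be the output distribution of $P$ under the uniform input. Write $X=(X_1,\dots,X_M)$ and $\bar P=\frac1M\sum_jP(\cdot|X_j)$. Let $Z^M$ list the outputs in uniformly random order. Then
\begin{equation}\label{eq:perm}
\Pr(Z^M=z^M\,|\,X)\le\frac1{M!}\prod_i\sum_jP(z_i|X_j)\le e^M\prod_i\bar P(z_i).
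\end{equation}
Let $\tilde X$ consist of $M'=\lceil M/L\rceil$ inputs sampled from $X$ with replacement. It has entropy $O_\ep(M)$. Define
\[
Q=\frac12P_0+\frac1{2M'}\sum_{j=1}^{M'}P(\cdot|\tilde X_j).
\]
We bound $I(X;Z^M|\tilde X)$ using the product of $M$ copies of $Q$ as a reference distribution. With \eqref{eq:perm}, this gives
\[
I(X;Z^M)\le H(\tilde X)+I(X;Z^M|\tilde X)\le O_\ep(M)+M\,\E\log\frac{\bar P(Y)}{Q(Y)},
\]
where, given $X$, the variable $Y$ has distribution $\bar P$ and is independent of $\tilde X$.

Condition on $X$ and put $\theta=2^{g+L^{2/3}}$. Let $P'(y|x)=P(y|x)\mathbf 1\{P(y|x)\le\theta P_0(y)\}$, and let $\bar P'$ be its average over the $M$ inputs. By symmetry, under every input $x$ the quantity $\log\big(P(Y|x)/P_0(Y)\big)$ has mean $g$ and variance $O_\ep(L)$. Chebyshev's inequality gives $\sum_y\big(\bar P(y)-\bar P'(y)\big)=O_\ep(L^{-1/3})$. Hence $\bar P'(Y)\ge\bar P(Y)/2$, except with probability $O_\ep(L^{-1/3})$. For a value $y$ with this property there are two cases.
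\begin{itemize}
\item If $\bar P'(y)\le L\theta P_0(y)/M'$, then $\bar P(y)/Q(y)\le4L\theta/M'$.
\item Otherwise, the sample mean of the $P'(y|\tilde X_j)$ has expectation $\bar P'(y)$ and variance at most $\theta P_0(y)\bar P'(y)/M'\le\bar P'(y)^2/L$. Except with probability $4/L$, it is at least $\bar P'(y)/2$, and then $\bar P(y)/Q(y)\le8$.
\end{itemize}
In the exceptional cases we use $\bar P/Q\le2\bar P/P_0\le q^{O_\ep(L)}$. Altogether,
\[
\E\log\frac{\bar P(Y)}{Q(Y)}\le\max\Big\{3,\ \log\frac{4L\theta}{M'}\Big\}+O_\ep(L^{2/3})\le(g-\log M)^++O_\ep(L^{2/3}).\qquad\square
\]

\section{Proof of Theorem~\ref{thm:long}}\label{app:long}

If $\beta\le0$, the partition into singletons gives $\Psi(\Gamma)=O(|\Gamma|)$, so $C=0$. Assume from now on that $\beta>0$. We apply $f$ and $\hat f$ to sets of reads by treating each read as a fragment of its own. An \emph{island} is a connected component of the set of all reads. Let $\cH$ be the bipartite multigraph whose vertices are the fragments and the islands, and whose edges are the reads.

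Explore $\cH$ to a fixed depth from a typical fragment. For $i\ne j$, each value of $\Delta_i-\Delta_j$ has probability $O(1/D)$. So the other reads of a newly found fragment land within $O(L)$ of one another, or of a place already explored, with probability $O(L/D)\to0$. In units of $L$, the neighborhood therefore converges in distribution to the following tree. Each new read lies in an independent Poisson process of unit intervals of rate $c$. Every other read in its island belongs to a new fragment, which has $m-1$ further reads.

For $G\subseteq\Gamma$, define
\[
\Phi(G)=f(G)+\hat f(\text{reads of }\Gamma\setminus G)+(m-1)\lambda\,|\Gamma\setminus G| .
\]
Adding a read to a set changes $f$ and $\hat f$ by $O(L)$. So adding a fragment to $G$ changes $\Phi$ by $O(L)$.

\begin{lemma}\label{lem:phi}
$\E\Psi(\Gamma)=\E\min_G\Phi(G)+o(n)$.
\end{lemma}

\begin{proof}
Given $G$, take an optimal partition of the reads of $\Gamma\setminus G$, and merge parts that contain reads of a common fragment. This takes at most $(m-1)|\Gamma\setminus G|$ merges. Since $f$ is subadditive, the resulting blocks satisfy $f(G)+\sum_B(f(B)-\lambda)\le\Phi(G)$. As $\beta>0$, a block with $f(B)<\lambda$ consists of fragments whose own reads overlap. The expected number of such fragments is $o(n/L)$. This proves one inequality.

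Conversely, take an optimal partition in \eqref{eq:psi} with connected blocks, and fix an integer $k$. Split the reads of each block into connected parts. Let $G$ be the union of the blocks that have more than $k$ fragments, or in which the fragments and parts form a cycle. A block of at most $k$ fragments with such a cycle yields a cycle of length at most $2k$ in $\cH$. Hence the expected number of blocks in $G$ is at most $\E|\Gamma|/k+o(n/L)$.

In any other block $B$, the fragments and parts form a tree, so there are exactly $(m-1)|B|+1$ parts $A$. Therefore
\[
f(B)-\lambda=\sum_A\big(f(A)-\lambda\big)+(m-1)\lambda|B| .
\]
It follows that $\E\Phi(G)\le\E\Psi(\Gamma)+O(n/k)+o(n)$. Now let $k\to\infty$.
\end{proof}

\emph{Part (a).}
The function $f$ is submodular, because $C_d$ is concave. The Dilworth truncation of a submodular function is submodular \cite{Sch}, so $\hat f$ is submodular too. Thus $\Phi$ is a linear function of the indicator of $G$ plus a sum of submodular functions, one for each island.

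Fix an integer $t$. Round the beginning of each read down to a multiple of $L/t$, interpreting $f$ as an integral, and replace $\lambda$ by $L/\bar L$. For large $n$, this changes every value of $\Phi$ by $O(L|\Gamma|/t)$. After rescaling by $L$, neighborhoods in $\cH$ are now discrete objects, and their distributions converge in total variation.

The Lov\'asz extension of $\Phi$ is convex on $[0,1]^\Gamma$ and has the same minimum as $\Phi$ \cite{Lov}. A subgradient is obtained by sorting the fragments of each island by their coordinates and taking successive increments. We break ties by independent random labels. Each entry of this subgradient is $O(L)$ and is determined by the islands adjacent to that fragment.

Run $t$ steps of projected subgradient descent from zero, with step size $1/(L\sqrt t)$. The domain has diameter $\sqrt{|\Gamma|}$ and the subgradients have norm $O(L\sqrt{|\Gamma|})$. So the average iterate is within $O(L|\Gamma|/\sqrt t)$ of optimal \cite{Bub}. Its value is a sum of $O(L)$ contributions, one per read, each determined by a neighborhood of depth $O(t)$ in $\cH$. Divided by $n$, its expectation converges to a number that depends only on $t,m,c,\bar L$ and $W$. Letting $t\to\infty$ proves (a).

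\emph{Part (b).}
The value of $\hat f$ on the set of all reads is a sum over islands, whose limiting distribution does not depend on $m$. If $\bar LC_1>1$, this value equals $\Psi$ of the unpaired reads. If $\bar LC_1\le1$, singletons are optimal up to $O(1)$ per read. In both cases
\[
\frac1n\E\Phi(\emptyset)\to C_{\rm unp}+\frac{(m-1)c}{m\bar L},
\]
which proves the upper bound.

In the limiting tree, a read shares its island with $2(e^c-1)$ other reads on average, and each of these leads to $m-1$ new reads. If $2(m-1)(e^c-1)<1$, the tree is almost surely finite. The fraction of fragments in components with more than $k$ fragments then tends to zero as $n\to\infty$ and then $k\to\infty$. The same is therefore true of the fraction in the set $G$ from the second half of the proof of Lemma~\ref{lem:phi}. Since $\Phi(\emptyset)\le\Phi(G)+O(L|G|)$, equality follows.

\emph{Part (c).}
The choice $G=\Gamma$ gives $C\le\lim\E f(\Gamma)/n=C_{\rm ord}$. For a read $i$, let
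\[
z(i)=\sum_{u\in i}\frac{C_{d_\Gamma(u)}}{d_\Gamma(u)} .
\]
Since $C_d/d$ is nonincreasing, $f(B)\ge\sum_{i\in B}z(i)$ for every set $B$ of reads, with equality for the set of all reads. For a typical read, $z(i)/L$ converges in distribution to
\[
Z=\int_0^1\frac{C_{d(s)}}{d(s)}\,ds,
\]
where $d(s)-1$ counts the points of a rate-$c$ Poisson process in $(s-1,s]$. Thus $0<Z\le C_1$ and $c\,\E Z=C_{\rm ord}$.

In $\Phi(G)$, share each term $(m-1)\lambda$ equally among the $m$ reads of its fragment. A part $A$ of the partition attaining $\hat f$ then contributes $f(A)-\lambda+(1-1/m)\lambda|A|$. This is at least $f(A)$ if $|A|\ge2$, and it equals $LC_1-\lambda/m\ge L\beta$ if $|A|=1$. Hence $\Phi(G)\ge\sum_i\min\{z(i),L\beta\}$ for every $G$, and
\[
C\ge c\,\E\min\{Z,\beta\}.
\]
In particular $C>0$, and $C_{\rm ord}-C\le cC_1\Pr(Z>\beta)$.

Put $d_1=2\log q/\beta$ and $\alpha=\beta/(2C_1)$. The integrand in $Z$ is below $\beta/2$ wherever $d(s)>d_1$. If $Z>\beta$, the set $\{s\in[0,1]:d(s)\le d_1\}$ thus has measure greater than $\alpha$, and it contains two points at least $\alpha$ apart. Their windows $(s-1,s]$ together form an interval of length at least $1+\alpha$ with at most $2d_1$ Poisson points. This interval contains one of $O(1/\alpha)$ fixed intervals of length $1+\alpha/2$. Therefore, as $c\to\infty$,
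\[
\Pr(Z>\beta)=O\big(c^{2d_1}e^{-c(1+\alpha/2)}\big),
\]
which proves (c).

\emph{Part (d).}
For large $m$ we have $\bar LC_1<1$, so singletons attain $\hat f$ and
\[
\Phi(G)=f(G)+(mLC_1-\lambda)\,|\Gamma\setminus G| .
\]
The choices $G=\Gamma$ and $G=\emptyset$ give $C\le\min\{C_{\rm ord},c\beta\}$. Using $f(G)\ge\sum_iz(i)$, with the sum over the reads of $G$, gives
\[
C\ge c\,\E\min\Big\{\frac1m\sum_{j=1}^mZ_j,\ \beta\Big\},
\]
where the $Z_j$ are independent copies of $Z$. The law of large numbers completes the proof. \hfill$\square$

\end{document}
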